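# Imprimitive modular representations of alternating groups and branching functions of $A^{(2)}_{2\ell}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible representations of the symmetric and alternating groups and of their double covers, in characteristic $p>0$, that are induced from proper subgroups. In degree $n\ge10$, apart from induction from the even subgroup and one hook module, they are induced from Jantzen–Seitz modules of a point stabiliser. For odd $p$ we index the latter family by components of the tensor square of the basic representation of $A^{(2)}_{p-1}$, and count it by Andrews–Gordon products of modulus $p+2$. For $p=2$ it is counted by a Rogers–Ramanujan product.

## 1. Introduction

An irreducible representation of a finite group is *imprimitive* if it is induced from a proper subgroup. The image of the group then lies in a subgroup of Aschbacher's class $\mathcal C_2$ [As]. For this reason, the classification of the maximal subgroups of finite classical groups requires a list of the imprimitive representations of quasisimple groups in every characteristic.

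In characteristic zero this list is complete. The symmetric and alternating groups were treated by Djoković and Malzan [DM1, DM2], their double covers by Nett and Noeske [NN], and the other groups by Hiss, Husen and Magaard [HHM, HM]. The memoir [HHM] also deals with sporadic groups and groups of Lie type in positive characteristic. To our knowledge, the case of alternating groups in positive characteristic has remained open.

The purpose of this paper is to settle that case, together with the symmetric groups and the double covers.

Our starting point is the work of Foda, Leclerc, Okado, Thibon and Welsh [FLOTW] on the opposite question, raised by Jantzen and Seitz [JS], of irreducible *restriction*. They showed that the Hecke algebra modules which stay irreducible under restriction are labelled by highest weight vectors in tensor products of level one $\widehat{\mathfrak{sl}}_p$-modules, and so are counted by branching functions. We show that irreducible *induction* is governed by the same crystal condition, for the twisted algebra $A^{(2)}_{p-1}$. The same crystal serves for alternating groups and for spin representations.

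As in characteristic zero, the first step is to construct intertwining operators. Ours are explicit elements of the group algebra and need no semisimplicity. For $n\ge10$ they exclude all maximal subgroups except the even subgroup, the point stabiliser and the stabiliser of a partition into two halves.

As an application we count the modules induced from a point stabiliser. In characteristic zero there is at most one, and it exists only if $n-1$ is a square or, for spin modules, a triangular number. In characteristic $p$ their number is an unbounded coefficient of a product of Rogers–Ramanujan type.

## 2. Crystals and branching functions of $A^{(2)}_{2\ell}$

Let $\ell\ge1$ and $p=2\ell+1$. We recall some facts on the affine Lie algebra of type $A^{(2)}_{2\ell}$ from [Ka, Ch. 6 and 12].

We write a weight of level $L$ as $L\Lambda_0+y-d\delta$, where $y\in\mathbb Z^\ell$. If $\eta_1,\dots,\eta_\ell$ are the unit vectors, the simple roots are
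$$
\alpha_0=\tfrac12\delta-\eta_1,\qquad \alpha_i=\eta_i-\eta_{i+1}\quad(0<i<\ell),\qquad \alpha_\ell=2\eta_\ell ,
$$
so that $\delta=2\alpha_0+\dots+2\alpha_{\ell-1}+\alpha_\ell$. The weight is dominant when $L/2\ge y_1\ge\dots\ge y_\ell\ge0$. We have $\rho=p\Lambda_0+r$, where $r=(\ell,\ell-1,\dots,1)$.

An element of the Weyl group is given by a signed permutation $\sigma$ and a vector $\beta\in\mathbb Z^\ell$. It has sign $\det\sigma$, and it replaces $y$ and $d$ by
$$
v=\sigma(y+L\beta),\qquad d+\frac{|v|^2-|y|^2}{2L}.
$$
The weights of the basic module $V(\Lambda_0)$ are the $\Lambda_0+y-(\frac12|y|^2+m)\delta$ with $m\ge0$. The multiplicity of such a weight is the coefficient of $x^m$ in $(x;x)_\infty^{-\ell}$, where $(u;x)_\infty=\prod_{j\ge0}(1-ux^j)$.

Let $B$ be the crystal of $V(\Lambda_0)$, and put
$$
\mathcal J=\{b\in B:\ \varepsilon_0(b)\le1,\ \ \varepsilon_i(b)=0\ \text{ for } i\neq0\}.
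$$
By the tensor product rule for crystals, $\mathcal J$ indexes the irreducible components of $V(\Lambda_0)\otimes V(\Lambda_0)$. The component indexed by $b$ has highest weight $\Lambda_0+\mathrm{wt}(b)$. This weight is dominant of level two, so for some $0\le k\le\ell$ and $m\ge0$ we have
$$
\mathrm{wt}(b)=\Lambda_0+\eta_1+\dots+\eta_k-(\tfrac k2+m)\delta
=\Lambda_0-\sum_{j=1}^{k}(\alpha_0+\dots+\alpha_{j-1})-m\delta . \tag{1}
$$
Let $\mathcal J(k,m)$ be the set of $b\in\mathcal J$ of weight (1), and let $c_k(m)$ be its cardinality.

The branching functions $\sum_m c_k(m)x^m$ can be found by a standard use of the Weyl–Kac formula. We claim no novelty for the result (for $\ell=1$ see [Fe]), but include a proof.

**Theorem 2.1.** *For $0\le k\le\ell$,*
$$
\sum_{m\ge0}c_k(m)x^m=\prod_{\substack{j\ge1\\ j\not\equiv0,\ \pm(\ell+1-k)\ (\mathrm{mod}\ p+2)}}\frac1{1-x^j}.
$$

*Proof.* Put $N=p+2$ and $y=r+\eta_1+\dots+\eta_k$. The multiplicity of $V(\Lambda)$ in the tensor square is
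$$
\sum_w \mathrm{sgn}(w)\dim V(\Lambda_0)_{w(\Lambda+\rho)-\Lambda_0-\rho}.
$$
Hence, with $v=\sigma(y+N\beta)$,
$$
(x;x)_\infty^{\ell}\sum_m c_k(m)x^m=\sum_{\sigma,\beta}\det\sigma\;x^{E},\qquad
E=\frac{|v-r|^2-k}{2}-\frac{|v|^2-|y|^2}{2N}.
$$
Set $u=\sigma^{-1}r-(N-1)\beta$. Expanding, and using $k=|y-r|^2$ and $N-1=2\ell+2$, we find
$$
E=y\cdot(r-u)+N\,\frac{|u|^2-|r|^2}{4\ell+4}.
$$
The denominator identity of type $C^{(1)}_\ell$ [Mac] reads
$$
\sum_{\sigma,\beta}\det\sigma\;Q^{(|u|^2-|r|^2)/(4\ell+4)}z^{r-u}
=(Q;Q)_\infty^\ell\prod_{\alpha>0}(z^\alpha;Q)_\infty(Qz^{-\alpha};Q)_\infty ,
$$
where $\alpha$ runs over the positive roots of $C_\ell$. We apply it with $Q=x^N$ and $z_i=x^{y_i}$. On the right, the exponent of $1-x^j$ is $\ell$ if $N\mid j$. Otherwise it is the number of roots $\alpha$ with $\alpha\cdot y\equiv j\pmod N$.

Let $j\not\equiv0$ and $j_0=\ell+1-k$. The residues $\pm y_i$ form the set $Y=(\mathbb Z/N)\setminus\{0,\pm j_0\}$. The roots to be counted correspond to the unordered pairs in $Y$, with repetition allowed, whose sum is $j$.

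Write $[\,\cdot\,]$ for the truth value of a statement. The number of ordered pairs with sum $j$ is
$$
N-6+2[j\equiv\pm j_0]+[j\equiv\pm2j_0],
$$
and the number of these with equal entries is $1-[j\equiv\pm2j_0]$. So there are $\ell-1+[j\equiv\pm j_0]$ unordered pairs. Division by $(x;x)^\ell_\infty$ gives the formula. ∎

## 3. Modular representations

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. We treat two cases together.

- In the *linear case*, $\Gamma_n=S_n$ and $\mathcal A_n=\Bbbk S_n$.
- In the *spin case*, $p=2\ell+1$ is odd and $\Gamma_n=\tilde S_n$ is a double cover with central involution $z$. We put $\mathcal A_n=\Bbbk\tilde S_n/(z+1)$ and consider only modules on which $z$ acts as $-1$.

The algebra $\mathcal A_n$ is graded by the parity of permutations. In the spin case, lifts of disjoint permutations commute in $\mathcal A_n$, unless both are odd, in which case they anticommute. A lift of a double transposition has square $-1$. The choice of double cover is immaterial, since one passes to the other by multiplying odd elements by $\sqrt{-1}$.

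The letter $G=G_n$ stands for $\Gamma_n$ or its even subgroup, that is, for one of $S_n$, $A_n$, $\tilde S_n$, $\tilde A_n$. We assume $n\ge5$. A subgroup from which a spin module is induced must contain $z$, so we describe subgroups by their images in $S_n$.

The *associate* $U'$ of a $G$-module $U$ is $U\otimes\mathrm{sgn}$ if $G=\Gamma_n$. If $G$ is the even subgroup, it is the conjugate of $U$ by an odd element. For every irreducible $U$,
$$
U^*\cong U\quad\text{or}\quad U^*\cong U' . \tag{2}
$$
In the linear case this holds because irreducible $S_n$-modules are self-dual. In the spin case, the Brauer character of $U\oplus U'$ vanishes except on elements whose cycles all have odd length. Such elements are conjugate in $\tilde S_n$ to their inverses, so this character is real, and (2) follows.

The irreducible $S_n$-modules $D^\mu$ are labelled by the $p$-regular partitions of $n$. These partitions, for all $n$, form the crystal of the basic $\widehat{\mathfrak{sl}}_p$-module, with functions $\varepsilon_i$ and operators $\tilde e_i$ for $i\in\mathbb Z/p$.

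**Theorem 3.1** [Kl1; Kl2, Ch. 11]. *We have $\dim\mathrm{End}_{S_{n-1}}(D^\mu)=\sum_i\varepsilon_i(\mu)$. For $\mu=(\mu_1^{a_1},\dots,\mu_h^{a_h})$, this dimension is $1$ if and only if*
$$
a_i+\mu_i-\mu_{i+1}+a_{i+1}\equiv0\pmod p\qquad(1\le i<h).
$$
*In that case the restriction of $D^\mu$ is the irreducible module $D^{\tilde e_i\mu}$, where $i$ is the residue of the highest removable node.*

Such a partition is called a *Jantzen–Seitz partition*.

We say that $\mu$ *splits* if $D^\mu$ restricts to $A_n$ as a sum $E^\mu_+\oplus E^\mu_-$ of two non-isomorphic modules. The $E^\mu_\pm$ are exactly the irreducible $A_n$-modules that are not isomorphic to their associates. For odd $p$, $\mu$ splits if and only if it is fixed by the Mullineux involution. This involution is the automorphism of the crystal induced by $i\mapsto-i$.

**Theorem 3.2** [NS, Hu]. *Let $p=2\ell+1$. There is a bijection from the set of Mullineux-fixed partitions onto $B$ which preserves $\varepsilon_0,\dots,\varepsilon_\ell$. A vertex of weight $\Lambda_0-\sum\gamma_i\alpha_i$ corresponds to a partition of*
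$$
\gamma_0+2(\gamma_1+\dots+\gamma_{\ell-1})+4\gamma_\ell .
$$

**Theorem 3.3** [Be]. *Let $p=2$. Then $\mu$ splits if and only if, for every $j$ with $\mu_{2j-1}>0$, we have $\mu_{2j-1}-\mu_{2j}\in\{1,2\}$ and $\mu_{2j-1}+\mu_{2j}\not\equiv2\pmod4$.*

In the spin case, call a vertex $b\in B$ of weight $\Lambda_0-\sum\gamma_i\alpha_i$ *even* or *odd* according to the parity of $\gamma_1+\dots+\gamma_\ell$. Its *size* is $\gamma_0+\dots+\gamma_\ell$.

**Theorem 3.4** [BK; Kl2, §22.3]. *Up to parity shift, the irreducible graded $\mathcal A_n$-modules $M(b)$ are labelled by the vertices $b\in B$ of size $n$.*

*(i) If $b$ is even, $M(b)$ is irreducible for $\tilde S_n$, and is the sum of two non-isomorphic associate irreducible $\tilde A_n$-modules $M_\pm(b)$. If $b$ is odd, $M(b)$ is the sum of two non-isomorphic associate irreducible $\tilde S_n$-modules $M_\pm(b)$. These are all the irreducible spin modules that are not isomorphic to their associates.*

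*(ii) We have*
$$
\dim\mathrm{End}_{\tilde S_{n-1}}M(b)=\big(\varepsilon_0(b)+2\varepsilon_1(b)+\dots+2\varepsilon_\ell(b)\big)\,\dim\mathrm{End}_{\tilde S_n}M(b).
$$
*If $b\in\mathcal J$, the restriction of $M(b)$ to $\tilde S_{n-1}$ is $M(\tilde e_0b)$.*

The Mullineux-fixed Jantzen–Seitz partitions were studied by Bessenrodt and Olsson [BO], and their spin analogues by Phillips [Ph], in connection with irreducible restrictions.

## 4. Intertwining operators for induced modules

Let $\hat H$ be a subgroup of $\Gamma_n$, let $H=\hat H\cap G$, and let $W$ be an irreducible $H$-module. Put $V=\mathrm{Ind}_H^GW$.

Let $\theta$ be a character of $\hat H$ with values $\pm1$, trivial on $z$ in the spin case. Put $\tilde V=\mathcal A_n\otimes_H(W\otimes\theta)$. For $g\in\Gamma_n$, write $K_g=\hat H\cap g\hat Hg^{-1}$. We call a homogeneous element $X\in\mathcal A_n$ *$\theta$-admissible at $g$* if

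- $X$ is a linear combination of elements of $g\hat H$;
- $hXh^{-1}=\theta(h)X$ for all $h\in K_g$;
- $X\otimes W\ne0$ in $\tilde V$.

The last condition is automatic when $X$ is invertible. The identity is $1$-admissible at $1$.

**Lemma 4.1.** *Suppose that two elements are $\theta$-admissible at points of distinct double cosets of $\hat H$. If $G\neq\Gamma_n$, suppose also that they have the same parity. Then $V$ is reducible.*

*Proof.* If $X$ is $\theta$-admissible at $g$, then the map $W\to\tilde V$, $w\mapsto X\otimes w$, commutes with $H\cap K_g$. Therefore
$$
w\longmapsto\sum_{c\in H/(H\cap K_g)}cX\otimes c^{-1}w
$$
commutes with $H$. Its terms are supported on distinct cosets $cg\hat H$, so it is nonzero. Maps attached to distinct double cosets have disjoint supports and are linearly independent.

Our two maps take values in one $G$-submodule $U$ of $\tilde V$ with $\dim U=\dim V$. Indeed, we can take $U=\tilde V$ if $G=\Gamma_n$, and otherwise the even or the odd part of $\tilde V$. By Frobenius reciprocity $\dim\mathrm{Hom}_G(V,U)\ge2$, which is impossible if $V$ is irreducible. ∎

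**Proposition 4.2.** *The module $V$ is reducible in each of the following cases.*

*(i) $\hat H$ is the stabiliser of a partition into at least three blocks of equal size $a\ge2$.*

*(ii) $n\ge10$, and $\hat H=H$ is a primitive group not containing $A_n$.*

*Proof.* It suffices to find a permutation $g\notin\hat H$ of order $3$ that commutes with the image of $K_g$ in $S_n$. Its unique lift of order $3$ then commutes with $K_g$. This lift is even and $1$-admissible, so Lemma 4.1 applies to it and the identity.

(i) Suppose $a\ge3$, and let $g$ be a $3$-cycle moving points of three different blocks. The group $K_g$ preserves the given partition and its image under $g$, hence their common refinement. The singletons of the refinement are the three moved points. The two partitions determine the cyclic order of these points, so $K_g$ commutes with $g$.

If $a=2$, then $\hat H$ is the centraliser of $\pi=(12)(34)(56)(78)\cdots$. Let $\pi_1=(23)(45)(61)(78)\cdots$ and $g=\pi\pi_1$. Then $g$ has order $3$ and $g\pi g^{-1}=\pi_1$. So $K_g$ commutes with $\pi$ and $\pi_1$, and hence with $g$.

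(ii) Let $\bar H\le\bar G$ be the images in $S_n$. If $V$ is irreducible, then $|G:H|^2\le(\dim V)^2\le|\bar G|$. Thus
$$
|\bar H|^2\ge|\bar G|\ge n!/2>4^{n-1}.
$$
By [Ma, Cor. 1.4], a primitive group of degree $n\ge10$ which has order greater than $2^{n-1}$ and does not contain $A_n$ lies in one of the following groups.

| $n$ | 10 | 11 | 12 | 13 | 15 | 16 | 23 | 24 |
|---|---|---|---|---|---|---|---|---|
| group | $P\Gamma L_2(9)$ | $M_{11}$ | $M_{12}$ | $L_3(3)$ | $L_4(2)$ | $AGL_4(2)$ | $M_{23}$ | $M_{24}$ |

The inequality $|\bar H|^2\ge|\bar G|$ fails unless $n=11$ or $12$. For $n=10$, note that $P\Gamma L_2(9)$ has order $1440$ and contains odd permutations.

Every nontrivial element of $M_{11}$ or $M_{12}$ moves at least eight points. Let $g$ be any $3$-cycle, and let $h$ lie in the image of $K_g$. Then $g^{-1}hgh^{-1}$ lies in $\bar H$ and moves at most six points, so it is trivial. ∎

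Now let $\{1,\dots,n\}=P\sqcup Q$. Put $H_0=(S_P\times S_Q)\cap A_n$, and let $\epsilon$ be the character $(g_1,g_2)\mapsto\mathrm{sgn}(g_1)$ of $H_0$. Let $S\subset\Bbbk^n$ be the module of vectors with coordinate sum zero.

**Proposition 4.3.** *(i) If $G=S_n$ and $H$ is a point stabiliser, then $V$ is reducible.*

*(ii) If $\hat H$ is the stabiliser of $P$, and $|P|,|Q|\ge2$, then $V$ is reducible.*

*(iii) Let $\hat H$ be the stabiliser of the partition $\{P,Q\}$, where $|P|=|Q|=a\ge5$. Then $V$ is irreducible if and only if $G=A_n$, $p\nmid n$, and $W$ is one of the two extensions of $\epsilon$ to $H$. In that case $V\cong\bigwedge^{a-1}S$.*

*Proof.* Choose $x_1\in P$ and $y_1\in Q$, and let $t=(x_1y_1)$. The group $K_t$ preserves $\{x_1,y_1\}$. If $G=S_n$, then $t$ is $1$-admissible, so $V$ is reducible. This proves (i), and also (ii) and (iii) for $S_n$.

In the remaining cases choose further points $x_2\in P$ and $y_2\in Q$. Put
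$$
Z=\{x_1,x_2,y_1,y_2\},\qquad s=(x_1x_2),\qquad u=(x_1y_1x_2y_2).
$$
The elements $1,t,u$ lie in distinct double cosets of $\hat H$. The group $K_u$ preserves $Z$; in case (iii) this uses $a-2>2$. It acts on $Z$ through the dihedral group $\langle u,s\rangle$.

*The spin case.* We use the same letters for lifts of $t,s,u$. Let $\nu$ be the character of $\hat H$ which is $-1$ exactly on the elements interchanging $P$ and $Q$. Put $\theta=\mathrm{sgn}\cdot\nu$.

An element $h\in K_t$ has the form $h_0$ or $th_0$, with $h_0$ disjoint from $t$. Then $hth^{-1}=\mathrm{sgn}(h_0)\,t=\theta(h)\,t$. So $t$ is odd and $\theta$-admissible.

Next consider the odd element
$$
X=u-sus^{-1}=u(1\pm u^{-2}).
$$
It is supported on $u\hat H$. It is invertible, because $u^4=-1$ and $p\neq2$. It commutes with $u$ and anticommutes with $s$.

Write $h\in K_u$ as $h_1h_0$, with $h_1\in\langle u,s,z\rangle$ and $h_0$ fixing $Z$ pointwise. The element $u$ is odd and interchanges $\{x_1,x_2\}$ with $\{y_1,y_2\}$, while $s$ is odd and does not. Hence $h_1Xh_1^{-1}=\mathrm{sgn}(h_1)\nu(h)X$. Also $h_0Xh_0^{-1}=\mathrm{sgn}(h_0)X$. So $X$ is $\theta$-admissible, and Lemma 4.1 applied to $t$ and $X$ shows that $V$ is reducible.

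*The case $G=A_n$.* The even element
$$
X=(x_1y_1)(x_2y_2)+(x_1y_2)(x_2y_1)=(x_1y_1)(x_2y_2)\,(1+u^2)
$$
is supported on $u\hat H$ and commutes with $K_u$. If $V$ is irreducible, Lemma 4.1 forces $X\otimes W=0$. Thus $u^2=(x_1x_2)(y_1y_2)$ acts on $W$ as $-1$.

The conjugates of $u^2$ generate $H_0$, so $H_0$ acts on $W$ through $\epsilon$. Since $|H:H_0|\le2$, we get $\dim W=1$. If $p=2$, then $W$ is trivial and $V$ is reducible. In case (ii), $W$ extends to $\hat H$. Then $V$ is the restriction of an $S_n$-module induced from $\hat H$, which we have shown to be reducible.

It remains to consider case (iii) with $p$ odd. The two extensions of $\epsilon$ induce modules $V_\pm$ such that
$$
V_+\oplus V_-=\mathrm{Ind}_{H_0}^{A_n}\epsilon\cong\textstyle\bigwedge^a\Bbbk^n .
$$
If $p\nmid n$, the right side is $\bigwedge^{a-1}S\oplus\bigwedge^aS$. These two $S_n$-modules are irreducible and non-isomorphic [Pe], and they differ by the sign character. So they have the same restriction to $A_n$, this restriction is irreducible, and it is isomorphic to $V_\pm$.

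The same argument applies in characteristic zero. Therefore $V_\pm$ has the Brauer character of $\bigwedge^{a-1}S$ for every odd $p$. If $p\mid n$, this module has the proper nonzero submodule $(1,\dots,1)\wedge\bigwedge^{a-2}S$, so $V_\pm$ is reducible. ∎

We turn to the point stabiliser.

**Proposition 4.4.** *Let $G_n$ be $A_n$, $\tilde A_n$ or $\tilde S_n$, and let $H=G_{n-1}$. Then $V$ is irreducible if and only if $p\nmid n-1$ and*
$$
\dim\mathrm{Hom}_{G_{n-2}}(W,\,W\oplus W')=1. \tag{3}
$$
*In that case $V\cong V'$.*

*Proof.* Let $t\in\Gamma_n$ lie over $(n-1,n)$. There are two double cosets of $G_{n-1}$ in $G_n$. The nontrivial one is represented by $t$ if $G_n=\tilde S_n$, and otherwise by $t$ times an odd element of $\Gamma_{n-2}$. In both cases, conjugation by the representative takes a $G_{n-2}$-module to its associate. Mackey's formula gives, for every $G_{n-1}$-module $U$,
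$$
\mathrm{Hom}_{G_n}(V,\mathrm{Ind}\,U)\cong\mathrm{Hom}_{G_{n-1}}(W,U)\oplus\mathrm{Hom}_{G_{n-2}}(W,U'). \tag{4}
$$
Taking $U=W$ and $U=W'$ shows that (3) is necessary. So assume (3). Then $\mathrm{End}(V)=\Bbbk$ by (4).

Let $\theta=1$ in the linear case and $\theta=\mathrm{sgn}$ in the spin case. The Jucys–Murphy element
$$
L_n=\sum_{c\in\Gamma_{n-1}/\Gamma_{n-2}}\theta(c)\,ctc^{-1}
$$
is odd, and $hL_nh^{-1}=\theta(h)L_n$ for $h\in\Gamma_{n-1}$. Hence $g\otimes w\mapsto gL_n\otimes w$ defines nonzero homomorphisms $V\to V'$ and $V'\to V$. Here, if $G_n$ is the even subgroup, $V$ and $V'$ are realised as the even and odd parts of $\mathcal A_n\otimes_HW$.

Now $L_n^2$ is $\pm(n-1)$ plus a combination of elements outside $\Gamma_{n-1}$. The composite $V\to V'\to V$ is a scalar, so this scalar is $\pm(n-1)$. If $V$ is irreducible, both maps are isomorphisms, and therefore $p\nmid n-1$.

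Conversely, let $p\nmid n-1$. Then $V\cong V'$, and so $V^*\cong V$ by (2) applied to $W$. Let $U$ be an irreducible submodule of $V$. Then $U^*$ is a quotient of $V$. By (2) and $V\cong V'$, so is $U$. The composite $V\to U\to V$ is a nonzero scalar, whence $U=V$. ∎

## 5. Imprimitive modules of alternating groups and their covers

Every imprimitive module is induced from a maximal subgroup, so the following theorem determines all of them.

**Theorem 5.1.** *Let $n\ge10$, and let $G$ be $S_n$, $A_n$, $\tilde S_n$ or $\tilde A_n$. Let $H$ be a maximal subgroup of $G$ and $W$ an irreducible $H$-module, assumed to be a spin module in the last two cases. Then $\mathrm{Ind}_H^GW$ is irreducible if and only if one of the following holds.*

*(i) $G$ is $S_n$ or $\tilde S_n$, $H$ is the even subgroup, and $W\not\cong W'$.*

*(ii) $G=A_n$, $n=2a$, $p\nmid n$, $H=(S_a\wr S_2)\cap A_n$, and $W$ is one of the two linear characters extending $\epsilon$. The induced module is $\bigwedge^{a-1}S$.*

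*(iii) $G=A_n$, $H=A_{n-1}$, $p\nmid n-1$, and $W=E^\mu_\pm$ for a Jantzen–Seitz partition $\mu$ of $n-1$ that splits.*

*(iv) $p\nmid n-1$ and $W=M_\pm(b)$ for a vertex $b\in\mathcal J$ of size $n-1$. Here $(G,H)=(\tilde A_n,\tilde A_{n-1})$ if $b$ is even, and $(G,H)=(\tilde S_n,\tilde S_{n-1})$ if $b$ is odd.*

*For the even subgroup and the point stabiliser, the same criteria hold for all $n\ge5$.*

*Proof.* If $H$ is the even subgroup, Clifford theory gives (i). Otherwise $H$ is the stabiliser of a subset, the stabiliser of a partition into equal blocks, or a primitive group not containing $A_n$. Propositions 4.2 and 4.3 leave only case (ii) and the point stabilisers in $A_n$, $\tilde A_n$ and $\tilde S_n$.

By Proposition 4.4, it remains to express (3) in terms of crystals. Note that (3) implies $W\not\cong W'$.

For $A_n$ this means that $W=E^\mu_\pm$, so that $D^\mu$ is induced from $W$. The restriction of $D^\mu$ to $S_{n-2}$ is induced from the restriction of $W$ to $A_{n-2}$. Frobenius reciprocity and Theorem 3.1 give
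$$
\dim\mathrm{Hom}_{A_{n-2}}(W,W\oplus W')=\dim\mathrm{End}_{S_{n-2}}(D^\mu)=\sum_i\varepsilon_i(\mu).
$$
This yields (iii).

In the spin case $W=M_\pm(b)$, where $b$ is even for $\tilde A_n$ and odd for $\tilde S_n$. We have
$$
\dim\mathrm{End}_{\tilde S_{n-2}}M(b)=\dim\mathrm{Hom}_{G_{n-2}}(W,W\oplus W')\cdot\dim\mathrm{End}_{\tilde S_{n-1}}M(b).
$$
For even $b$ this follows from Frobenius reciprocity as above, and for odd $b$ from $M(b)=W\oplus W'$. By Theorem 3.4, condition (3) becomes
$$
\varepsilon_0(b)+2\varepsilon_1(b)+\dots+2\varepsilon_\ell(b)=1 .
$$
Since $b$ is not the highest vertex, this says that $b\in\mathcal J$, which yields (iv). ∎

**Example 5.2.** Let $p=2$ and $n=10$. The partition $(5,3,1)$ is a Jantzen–Seitz partition and splits. The two $A_9$-modules $E_\pm^{(5,3,1)}$ have dimension $20$, and each induces the same irreducible $A_{10}$-module of dimension $200$. As $A_{10}$ has no ordinary irreducible character of degree $200$, this example does not come from characteristic zero.

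**Corollary 5.3.** *For $n\ge11$, no irreducible $G$-module is induced from a proper subgroup that is not maximal. The only monomial irreducible module of dimension greater than one is the module in Theorem 5.1(ii).*

*Proof.* Every induced module in Theorem 5.1 is isomorphic to its associate. Every inducing module $W$ is either one-dimensional, in case (ii), or not isomorphic to its associate. In the latter case $W$ is a module for one of our groups in degree at least $10$, so it is not imprimitive, and it has dimension greater than one. ∎

We now count the modules in (iii) and (iv). The numbers $c_k(m)$ are those of Theorem 2.1.

**Theorem 5.4.** *Let $n\ge5$.*

*(i) Let $p=2\ell+1$. If*
$$
n=1+k^2+2pm,\qquad 1\le k\le\ell,\quad m\ge0,
$$
*then exactly $c_k(m)$ irreducible $A_n$-modules are induced from $A_{n-1}$. For other $n$ there are none.*

*(ii) Let $p=2\ell+1$. If*
$$
n=1+\tfrac12k(k+1)+pm,\qquad 1\le k\le\ell,\quad m\ge0,
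$$
*then exactly $c_k(m)$ irreducible spin modules are induced from a point stabiliser. They are modules for $\tilde A_n$ if $m+\frac12k(k-1)$ is even, and for $\tilde S_n$ if it is odd. For other $n$ there are none.*

*(iii) Let $p=2$. If $n=4m+2$, then the number of irreducible $A_n$-modules induced from $A_{n-1}$ is the coefficient of $x^m$ in*
$$
\prod_{j\ge0}\frac1{(1-x^{5j+2})(1-x^{5j+3})}.
$$
*For other $n$ there are none.*

*Proof.* We first determine the labels.

(i) If $\mu$ is Mullineux-fixed, then $\varepsilon_i(\mu)=\varepsilon_{-i}(\mu)$. So $\mu$ is a Jantzen–Seitz partition exactly when $\varepsilon_0(\mu)=1$ and the other $\varepsilon_i(\mu)$ vanish. By Theorem 3.2, these partitions correspond to the vertices of $\mathcal J$ other than the highest one.

By (1), a vertex in $\mathcal J(k,m)$ gives a partition of $k^2+2pm$. The numbers $k^2$ for $0\le k\le\ell$ are distinct modulo $p$. Hence $n$ determines $k$ and $m$, and the condition $p\nmid n-1$ means $k\ne0$.

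(ii) By (1), a vertex in $\mathcal J(k,m)$ has size $\frac12k(k+1)+pm$. Its parity is that of $\frac12k(k-1)+(p-2)m$. The numbers $\frac12k(k+1)$ for $0\le k\le\ell$ are also distinct modulo $p$, so we conclude as in (i).

(iii) For $p=2$, a Jantzen–Seitz partition is one whose parts all have the same parity. If its size $n-1$ is odd, it has an odd number of parts, all odd. By Theorem 3.3 it splits if and only if
$$
\mu=(2d_1+1,\,2d_1-1,\,\dots,\,2d_h+1,\,2d_h-1,\,1),\qquad d_j\ge d_{j+1}+2,\quad d_h\ge2 .
$$
Here $n=2+4\sum_j d_j$. The second Rogers–Ramanujan identity [An, Ch. 7] counts the sequences $(d_j)$ by the stated product.

It remains to see that labels correspond bijectively to induced modules. The two modules $W$ and $W'$ with a given label induce isomorphic modules, since $V\cong V'$.

Suppose that $W$ and $U$ induce isomorphic irreducible modules. By (4), either $W\cong U$ or $\mathrm{Hom}_{G_{n-2}}(W,U')\ne0$. In the second case, Theorems 3.1 and 3.4 show that the two labels have the same image under $\tilde e_0$. (For $p=2$, the highest removable node has residue $0$ because the first part is odd.) So the labels are equal. ∎

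**Example 5.5.** For $p=3$ the only value of $k$ is $1$, and
$$
\sum_m c_1(m)x^m=1+x^2+x^3+x^4+x^5+2x^6+\cdots .
$$
So $A_n$ has one irreducible module induced from $A_{n-1}$ for each of $n=14,20,26,32$, and two for $n=38$. For $n=14$ the label is $\mu=(7,3,2,1)$. The same coefficients give one spin module for each of $\tilde A_8$, $\tilde S_{11}$, $\tilde A_{14}$, $\tilde S_{17}$, and two for $\tilde A_{20}$.

For $p=5$ we have
$$
\sum_m c_1(m)x^m=1+x+x^2+2x^3+3x^4+\cdots,\qquad
\sum_m c_2(m)x^m=1+x^2+x^3+2x^4+\cdots .
$$
The term $x$ of the first series corresponds to $n=12$ and $\mu=(6,3,1,1)$.

In the remaining degrees, all further examples come from characteristic zero.

**Proposition 5.6.** *Let $5\le n\le9$. Apart from those in Theorem 5.1(i), (iii) and (iv), every imprimitive irreducible $G$-module is the reduction modulo $p$ of an imprimitive ordinary irreducible character. Conversely, every such reduction that is irreducible is imprimitive.*

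*Proof.* The converse is clear. Let $V=\mathrm{Ind}_H^GW$ be irreducible, with $H$ maximal. It suffices to lift $W$ to characteristic zero, since the induced lift has an irreducible reduction and is therefore irreducible. A lift exists if $\dim W=1$. By the Fong–Swan theorem, it also exists if $H$ is soluble.

By Propositions 4.2(i) and 4.3 and the lists of maximal subgroups in [CCNPW], only the following insoluble groups remain.

*$PGL_2(5)<S_6$ and $L_2(5)<A_6$.* An outer automorphism of $S_6$ takes these to point stabilisers, and it lifts to an isomorphism of double covers. By Proposition 4.3(i) and Theorem 5.4, point stabilisers give no examples for $n=6$.

*$PGL_2(7)<S_8$.* The index is $120$ and $\dim V\le\sqrt{8!}$, so $\dim W=1$.

*$P\Gamma L_2(8)<A_9$.* The index is $120$ and $\dim V\le\sqrt{9!/2}$, so $\dim W\le3$. The preimage of $L_2(8)$ in $\tilde A_9$ is a direct product. An irreducible $P\Gamma L_2(8)$-module that is nontrivial on $L_2(8)$ has dimension at least $6$. So $\dim W=1$.

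*$L_3(2)<A_7$ and $AGL_3(2)<A_8$.* The index is $15$. The ordinary degrees of $\tilde A_7$ and $\tilde A_8$ are at most $70$, so $\dim W\le4$. In the second case, the translation subgroup and its preimage in $\tilde A_8$ are elementary abelian. They act on $W$ by scalars, by Clifford's theorem, since $L_3(2)$ has no proper subgroup of index at most $4$.

In both cases, then, $H$ acts on $W$ through $L_3(2)$, $2\times L_3(2)$ or $SL_2(7)$. The irreducible modules of dimension at most $4$ for these groups all lift, except for the natural module of $SL_2(7)$ in characteristic $7$. That module would give $\dim V=30$, which is not an irreducible $7$-modular degree of $\tilde A_7$ or $\tilde A_8$ [JLPW]. ∎

The ordinary characters in question are listed in [DM1, DM2, NN], and their reductions are given in [JLPW].

## 6. Discussion

We have determined the imprimitive irreducible modules of $S_n$, $A_n$ and their double covers for every $n\ge5$ and every prime $p$. The exceptional covers of $A_6$ and $A_7$ were not considered. For odd $p$, the modules induced from a point stabiliser correspond to the components of $V(\Lambda_0)\otimes V(\Lambda_0)$ with $k\ne0$. The terms with $m=0$ give the square and staircase partitions known from characteristic zero. The terms with $m>0$ account for the additional modules in characteristic $p$.

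By Gordon's theorem [An, Ch. 7], $c_k(m)$ is also the number of partitions $\lambda$ of $m$ that have at most $\ell-k$ parts equal to $1$ and satisfy $\lambda_j-\lambda_{j+\ell}\ge2$ whenever $\lambda_{j+\ell}>0$. For $p=2$, the proof of Theorem 5.4 matches the modules directly with Rogers–Ramanujan partitions. It would be interesting to have such a bijection for odd $p$, perhaps through the restricted paths used in [FLOTW].
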